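# Graded quotients of ramification groups of henselian valued fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito proved that the wild graded quotients of the ramification filtration of a henselian discrete valuation field are $\mathbf F_p$-vector spaces whose character groups inject into a twisted cotangent space. We extend this to henselian valuations of arbitrary rank, with defect allowed. We then show that for the absolute Galois group the injection is an isomorphism. This holds for every valuation of rank one, discrete or not, and under an archimedean condition in higher rank. Finally, we remove the exception $p=2$ from Xiao's logarithmic Hasse–Arf theorem.

## 1. Introduction

Let $K$ be a field with a nontrivial henselian valuation $v$, valuation ring $A$, value group $\Gamma$, and residue field $k$ of characteristic $p>0$. Let $C$ be a separable closure, with valuation ring $V$, maximal ideal $\mathfrak m$ and residue field $\kappa=\bar k$. Put $G=\mathrm{Gal}(C/K)$, and let $I$ be its inertia group. For a Galois extension $M/K$, write $I_M$ for the inertia subgroup of $\mathrm{Gal}(M/K)$. The cotangent space is
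$$\mathbb T=H_1(L_{\kappa/A}).$$
Fix $r>0$ in $\Gamma\otimes\mathbf Q$ and $c\in V$ with $v(c)=r$.

### Known results

For $\Gamma=\mathbf Z$, Abbes and Saito [AS1] defined ramification groups $G^r\supset G^{r+}$ and a logarithmic variant. After partial results in [AS2], [X], [S2] and the logarithmic case [S1], Saito [S, §4.3] proved the following. For $r>1$, the quotient $\mathrm{Gr}^rG=G^r/G^{r+}$ is abelian and killed by $p$, and there is a canonical injection
$$\mathrm{char}\colon \mathrm{Hom}_{\rm cont}(\mathrm{Gr}^rG,\mathbf F_p)\longrightarrow \mathrm{Hom}_\kappa(cV/c\mathfrak m,\ \mathbb T).\tag{1}$$
He also proved that the total dimension of a representation is an integer.

For perfect $k$, the graded quotients are classically understood through local class field theory. For imperfect $k$, the image of (1) has not, to my knowledge, been determined. Characters of $G$ itself cannot determine it, since they occur only at integral $r$.

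For the logarithmic Swan conductor in mixed characteristic, Xiao [X] proved $\mathrm{Sw}\in\mathbf Z$ if $p\ne2$, and $\mathrm{Sw}\in\frac12\mathbf Z$ if $p=2$.

For general valuations, Saito [S3] constructed the filtration when the integral closures are complete intersections. Kato and Thatte [KT] obtained it in general as a limit of his construction. Explicit computations exist for extensions of degree $p$ [KT] and for some elementary abelian extensions [N]. I know of no general structure theorem for the graded quotients when $v$ is not discrete.

### New results

We use the non-logarithmic groups $G^r$ and $G^{r+}$ attached to the ideals $cV$ and $c\mathfrak m$. Their definition is given in full in §2. Consider two conditions on $r$.

- **(∗)** There are $\gamma\in\Gamma$ and an integer $n_0\ge1$ with $\gamma<r\le n_0\gamma$.
- **(∗∗)** One can choose them so that also $r\le n_0(r-\gamma)$ and $r\le n_0v(p)$. Here $v(0)=\infty$.

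If $\Gamma=\mathbf Z$, both conditions mean $r>1$. If $v$ has rank one and is not discrete, both hold for all $r>0$.

**Theorem A.** *Let $K$ be any henselian valued field of residue characteristic $p$, and assume (∗). Then $\mathrm{Gr}^rG$ is abelian and killed by $p$, and wild inertia acts trivially on it by conjugation. There is a canonical $G$-equivariant injection (1), which is Saito's when $\Gamma=\mathbf Z$.*

**Theorem B.** *Under (∗∗), the map (1) is an isomorphism. In particular, it is an isomorphism for every henselian discrete valuation field of residue characteristic $p$ and every rational $r>1$.*

For a non-discrete valuation of rank one, $\mathbb T=\Omega^1_k\otimes_k\kappa$. Thus $\mathrm{Gr}^rG$ is nontrivial for every $r>0$ if $k$ is imperfect, and trivial for every $r>0$ if $k$ is perfect.

**Theorem C.** *Let $\Gamma=\mathbf Z$. The logarithmic Swan conductor of a representation of $G$ with finite image, over a field of characteristic $\ne p$, is an integer. This includes mixed characteristic $(0,2)$.*

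Theorems A and B are the main results. Theorem C uses only the discrete theory of [S], but I have not seen it in the literature.

Saito's proofs reduce to a perfect residue field or to an integral $r$, and both reductions use discreteness. We show instead that a Zariski dense group of translates of the relevant étale cover is split by a single space of bounded degree. This forces the cover to be invariant under translation. The use of $H_1$ of the cotangent complex to rigidify conormal spaces comes from [S]. The use of a Jacobian estimate together with purity comes from [AS1, §7].

### Results used

Besides standard commutative algebra, the proofs of Theorems A and B use the following.

**(R1)** [KT, §1.3] For $M/K$ finite Galois, $\mathcal O_M$ is a filtered union of finite flat complete intersection $A$-subalgebras.

**(R2)** [GL, Theorem 6.2.2] Let $X$ be smooth and affine over a valuation ring. Let $X'\subset X$ be a quasi-compact open subset that contains the generic fibre and is dense in every fibre. Then every finite étale cover of $X'$ extends to one of $X$.

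**(R3)** [S, Propositions 2.2.4 and 2.1.6] Let $Y$ be a connected torsor under a finite group $H$ over a finite-dimensional $\kappa$-vector space $\Lambda$. Suppose that translation by the generic point of $\Lambda$ lifts to an automorphism of $Y$ over an algebraic closure of $\kappa(\Lambda)$. Then $H$ is an $\mathbf F_p$-vector space. For each $\chi\colon H\to\mathbf F_p$, the torsor $\chi_*Y$ is given by $y^p-y=l$ for a linear form $l$.

**(R4)** [S, §1.1] There is a functorial exact sequence
$$0\to\mathfrak m_A/\mathfrak m_A^2\otimes_k\kappa\to\mathbb T\to\Omega^1_k\otimes_k\kappa\to0.$$
Each $u\in A$ has a class $\tilde du\in\mathbb T$, represented by $u-X^p$ with $X\mapsto\bar u^{1/p}$. It maps to $d\bar u$, and it is the class of $u$ if $u\in\mathfrak m_A$.

## 2. The filtration

A *presentation* is a polynomial $A$-algebra $R$, in any set of variables, with an $A$-algebra map $\alpha\colon R\to V$. Put $J=\ker\alpha$. Let $R^{(r)}$ be the integral closure of $(R\otimes_AV)[J/c]$ in $R\otimes_AC$. It is a normal domain with the following property.

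**(U)** A $V$-algebra map from $R\otimes V$ to a normal domain $D\supset V$ that sends $J$ into $cD$ extends uniquely to $R^{(r)}$.

The special fibre $R^{(r)}/\mathfrak mR^{(r)}$ is reduced. Indeed, if $h^n\in aR^{(r)}$ and $v(a)=nv(a')$, then $h/a'\in R^{(r)}$. Every $x\in R$ satisfies a monic equation over $A$ modulo $J$, so it is a locally constant function on the special fibre. Let $Z(R)$ be the part of the special fibre on which every $x\in R$ equals $\overline{\alpha(x)}$. Put
$$N(R)=J\otimes_R\kappa,\qquad E(R)=\operatorname{Spec}\operatorname{Sym}N(R).$$
The functions $f/c$, for $f\in J$, define a morphism $\rho\colon Z(R)\to E(R)$. We write $l/c$ for the function given by $l\in N(R)$.

For $\sigma\in I$, the map $\sigma\alpha$ gives by (U) a point $z_\sigma\in\rho^{-1}(0)$. Let $Z^0(R)$ be the connected component of $z_1$ in $Z(R)$. Define
$$G^r(R)=\{\sigma\in I: z_\sigma\in Z^0(R)\},$$
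$$G^{r+}(R)=\{\sigma\in I: z_\sigma\text{ and }z_1\text{ lie in the same connected component of }\rho^{-1}(0)\}.$$
The group $I$ acts on $Z(R)$ through $V$, with $\sigma z_\tau=z_{\sigma\tau}$, so these are subgroups. They depend only on $\alpha(R)$ and decrease as it grows, because $\alpha(R)\subset\alpha(R')$ gives a map of presentations $R\to R'$.

For a filtered union of presentations, $Z$ and $Z^0$ are the inverse limits, $N$ is the direct limit, and the two subgroups are the intersections. In particular, the subgroups are closed.

For a Galois extension $M\subset C$ of $K$, possibly infinite, put
$$R_M=A[X_{b,i}: b\in\mathcal O_M,\ i\in\mathbf N],\qquad\alpha(X_{b,i})=b,$$
and write $X_b=X_{b,0}$. We set
$$G^r=G^r(R_C),\qquad G^{r+}=G^{r+}(R_C),\qquad Z^0=Z^0(R_C),\qquad N=N(R_C).$$
The groups $G^r$ and $G^{r+}$ are normal in $G$ by transport of structure.

A *chart* of a finite Galois extension $M$ is a presentation $R=A[x_1,\dots,x_n]$ such that:

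- $J=(f_1,\dots,f_n)$;
- $\alpha(R)$ has fraction field $M$;
- if $\sigma\in\mathrm{Gal}(M/K)$ and $\sigma\alpha\equiv\alpha\bmod\mathfrak m$, then $\sigma\in I_M$.

For a chart, the $f_i$ form a basis of $N(R)$, so $E(R)=\mathbf A^n_\kappa$. By (R1), every $R_M$ is a filtered union of charts of finite subextensions. Indeed, the last two conditions hold for all large orders, and a local complete intersection presentation becomes a global one after adjoining the inverse of one element.

For a chart, our construction is that of [S3] and [S, §3.3]. Thus $G^r$ and $G^{r+}$ are the limits of Saito's groups, as in [KT]. When $\Gamma=\mathbf Z$ one can take $\alpha(R)=\mathcal O_M$, and one recovers the Abbes–Saito groups. For non-discrete $v$, the group $G^{r+}$ should not be confused with the closure of $\bigcup_{s>r}G^s$.

The next two lemmas are essentially in [S3]. We prove them in the form we need.

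**Lemma 2.1.** *Let $R\subset R'=R[y_1,\dots,y_m]$ be finitely generated presentations with $J'=JR'+(g_1,\dots,g_m)$. Map $D=R^{(r)}[s_1,\dots,s_m]$ to $R'^{(r)}$ by $s_i\mapsto g_i/c$. Then $Z(R')\to Z(R)\times\mathbf A^m$ is integral with finite fibres, and $D\to R'^{(r)}$ satisfies going down at every point of $Z(R')$.*

*Proof.* Over $C$, we have a map between affine spaces of equal dimension with a finite nonempty fibre. So $D\to R'^{(r)}$ is injective, with finite extension of fraction fields.

The ring $R'^{(r)}$ is the normalization of $D'=R^{(r)}[y,g/c]$. Each $y_i$ satisfies a monic equation modulo $J'\subset cD'$, so $D'/\mathfrak mD'$ is finite over $D/\mathfrak mD$. This gives integrality. By Zariski's main theorem, the local rings of $R'^{(r)}$ along $Z(R')$ are local rings of the integral closure of $D$ in $\operatorname{Frac}R'^{(r)}$. Since $D$ is normal, the other assertions follow. ∎

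Apply this to $A\subset R$, where $R$ is a chart of $M$. Going down to the prime $(s)\subset V[s]$ shows that every point of $\rho^{-1}(0)$ is the reduction of a zero of $J$. Hence
$$\rho^{-1}(0)=\{z_\sigma:\sigma\in I_M\}.\tag{2}$$
Also, for a linear subspace $\Lambda\subset E(R)$, the scheme $\rho^{-1}(\Lambda)$ has finitely many irreducible components. Each maps onto $\Lambda$, and so contains some $z_\sigma$.

**Lemma 2.2.** *For $L/K$ finite Galois, $G^r$ and $G^r(R_L)$ have the same image in $\mathrm{Gal}(L/K)$. The same holds for $r+$.*

*Proof.* One inclusion is clear. For the other, let $M\supset L$ be finite Galois over $K$, and let $\Sigma\subset\mathcal O_M$ be a large finite set. By (R1) for $M/L$, the set $\Sigma$ lies in an order $\mathcal O_L[y_1,\dots,y_m]/(g_1,\dots,g_m)$.

For a large chart $R\subset R_L$, the ring $\alpha(R)[y]/(g)$ is defined and finite over $A$, and its image contains $\Sigma$. It is presented over $A$ by as many equations as variables, so it is flat and embeds in $M$. Thus $R'=R[y]$ is a chart of $M$ to which Lemma 2.1 applies.

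If $\sigma\in G^{r+}(R_L)$, then $\zeta=z_1\in Z(R')$ lies above $(z_\sigma,0)$. Suppose instead that $\sigma\in G^r(R_L)$. The image of $Z^0(R')$ is closed and stable under generization, so it contains $Z^0(R)\times\mathbf A^m$. In this case choose $\zeta\in Z^0(R')$ above $(z_\sigma,0)$.

In either case, going down to the prime defining the $V$-point $(\sigma\alpha,0)$ gives $\zeta=z_\tau$ with $\tau|_L=\sigma|_L$. Then $\tau\in G^{r+}(R')$, respectively $\tau\in G^r(R')$. Let $M$ and $\Sigma$ grow, and use compactness. ∎

**Lemma 2.3.** *Let $M/K$ be Galois, let $W\subset N(R_M)$ be finite-dimensional, and put $\Lambda=\operatorname{Spec}\operatorname{Sym}W$. Let $Y\to\Lambda$ be connected and finite étale, and let $\psi\colon Z^0(R_M)\to Y$ be a $\Lambda$-morphism. Then every point of $Y$ above $0$ is $\psi(z_\sigma)$ for some $\sigma\in G^r(R_M)$. In particular, $\deg(Y/\Lambda)\le|I_M|$.*

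*Proof.* The space $W$ and the map $\psi$ descend compatibly to all large charts $R\subset R_M$. The map $E(R)\to\Lambda$ is a linear surjection, so $Y\times_\Lambda E(R)$ is irreducible. The map $Z^0(R)\to Y\times_\Lambda E(R)$ is integral and its image dominates $E(R)$, so it is surjective. By (2), a given point above $0$ is $\psi(z_\sigma)$ with $\sigma\in G^r(R)$. Conclude by compactness. ∎

For a presentation $R$, put $\mathbb T(R)=H_1(L_{\kappa/R})$ and $\mathfrak n=\ker(R\to\kappa)$. There is a functorial exact sequence
$$0\to\mathbb T\to\mathbb T(R)\xrightarrow{\,d\,}\Omega^1_{R/A}\otimes\kappa.\tag{3}$$
Each $f\in\mathfrak n$ has a functorial class $[f]\in\mathbb T(R)$. It vanishes for $f\in\mathfrak n^2$, and we choose the sign of $d$ so that $d[f]=df$.

**Lemma 2.4.** *The map $N(R_M)\to\mathbb T(R_M)$ is injective, and it is bijective for $M=C$. Consequently $N(R_M)\subset N$, and $\mathbb T=\ker(d\colon N\to\Omega^1_{R_C/A}\otimes\kappa)$.*

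*Proof.* The maps $R_M\to\mathcal O_M\to\kappa$ give an exact sequence
$$H_2(L_{\kappa/\mathcal O_M})\to N(R_M)\to\mathbb T(R_M)\to H_1(L_{\kappa/\mathcal O_M}).$$
The residue field $k_M$ is the filtered colimit of the rings $\mathcal O_M/(a)$ with $0\neq a\in\mathfrak m_M$. Hence $L_{k_M/\mathcal O_M}=\mathfrak m_M/\mathfrak m_M^2[1]$. The complex $L_{\kappa/k_M}$ has homology only in degrees $0$ and $1$. So the first term vanishes. For $M=C$ the last term also vanishes, because $\mathfrak m=\mathfrak m^2$. Finally, $\mathbb T(R_M)\to\mathbb T(R_C)$ is injective by (3). ∎

**Assume (∗) from now until the end of §5.**

**Lemma 2.5.** *Let $b\in V$ with $v(b)<r$, and let $\tilde b\in R_C$ lift $b$. Then $\tilde b/b$ lies in $R_C^{(r)}$, is invertible on $Z(R_C)$, and equals $1$ on $Z^0$.*

*Proof.* It suffices to show that $\tilde b/b\in R_C^{(r)}$ and that some power of it is $1$ on $Z(R_C)$. Indeed, $Z^0$ is reduced and connected, and the value at $z_1$ is $1$. This property does not depend on the lift, since $v(b)<r$. It is also multiplicative.

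Choose $m\ge 1$ with $mv(b)\in\Gamma$. By (∗), we can write $mv(b)=i\gamma+\gamma'$ with $i\in\mathbf N$ and $0\le\gamma'<\gamma$. Factoring $b$ accordingly, we may assume $b^m=au$, where $a\in A$, $v(a)\le\gamma$ and $u\in V^\times$. Then $\tilde b^m-aX_u\in J$, so $(\tilde b/b)^m\in X_u/u+\mathfrak mR_C^{(r)}$. ∎

Write $c=c_1c_2$ with $v(c_i)=r/2$. Evaluating Lemma 2.5 at $z_\sigma$ gives $\sigma(c)/c\equiv1\bmod\mathfrak m$ for $\sigma\in G^r$. Therefore $G^r$ acts on every $Z(R)$ by automorphisms over $E(R)$.

## 3. An étale cover

Let $L/K$ be finite Galois and fixed by $G^{r+}$. By Lemma 2.2, there is a chart $R=A[x_1,\dots,x_n]\subset R_L$ of $L$ in which the $d=|I_L|$ points $z_\sigma$ are distinct. Let $W$ be the image of $N(R)$ in $N$, and put
$$\Lambda=\operatorname{Spec}\operatorname{Sym}W\subset E(R)=\mathbf A^n_\kappa.$$
The order $\alpha(R)$ need not be maximal, which is why we restrict to $\Lambda$.

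**Proposition 3.1.** *The map $s=f/c\colon\operatorname{Spec}R^{(r)}\to\mathbf A^n_V$ is étale at every point of $\rho^{-1}(\Lambda)$, and $\rho^{-1}(\Lambda)\to\Lambda$ is finite étale.*

*Proof.* The map $t=f(x)\colon\mathbf A^n_V\to\mathbf A^n_V$ is quasi-finite and flat at the closed point $\bar\alpha$. By [EGA IV, 18.12.1], there is an affine étale neighbourhood $\operatorname{Spec}P_1$ of $(\mathfrak m,t)$, with a single point above $(\mathfrak m,t)$, over which a finite locally free algebra $Q_1$ splits off around $\bar\alpha$. Its fibre over $t=0$ shows that $Q_1$ has rank $d$.

Base change by $t=cs$, and keep the connected component that contains the special fibre. This gives a normal domain $P$, étale over $V[s]$, with $P/\mathfrak mP=\kappa[s]$. Let $Q$ be the integral closure of $P$ in $Q_1\otimes_{P_1}P\otimes_VC$. Integral closure commutes with étale base change. So $Q$ is a direct factor of $R^{(r)}\otimes_{V[s]}P$, and its special fibre is $Z(R)$.

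We use a form of Gauss's lemma. Let $O$ be a local ring of $P$ at a point of the special fibre, or its henselization, and put $\mathfrak q=\mathfrak mO$. The ring $O_{\mathfrak q}$ is ind-étale over the Gauss valuation ring of $C(s)$, so it is a valuation ring with the same value group as $V$. By the fibrewise flatness criterion, elements outside $\mathfrak q$ are nonzerodivisors modulo every $a\in V$. Hence
$$O=(O\otimes_VC)\cap O_{\mathfrak q}.\tag{4}$$
In particular, a divisor in $O$ of a nonzero constant is a constant times a unit.

*Step 1: the origin.* Let $P^h$ be the henselization of $P$ at $(\mathfrak m,s)$. The integral, torsion-free $P^h$-algebra $Q\otimes_PP^h$ has generic rank $d$ and has $d$ maximal ideals. Since $P^h$ is henselian and normal, this algebra is $(P^h)^d$. Thus $Q$ is finite étale over a neighbourhood $D(h)$ of the origin.

The $d$ factors give solutions $x_\sigma\in(P^h)^n$ of $f(x_\sigma)=cs$. They satisfy $x_\sigma(0)=\sigma\alpha(x)$ and $x_\sigma\equiv\alpha(x)\bmod\mathfrak mP^h$. Put $F=(\partial f_i/\partial x_j)$ and $F_0=\alpha(F)$. Differentiating gives
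$$F(x_\sigma)\,\frac{\partial x_\sigma}{\partial s}=c\cdot 1_n,\qquad\frac{\partial x_\sigma}{\partial s}\in M_n(\mathfrak mP^h).\tag{5}$$

*Step 2: the normalized Jacobian is integral.* Put $\Delta=\det F/\det F_0$. By (5), $\det F(x_\sigma)$ divides $c^n$, so it is a constant times a unit. Evaluation at $s=0$ shows that this constant has valuation $v(\det F_0)$. So $\Delta$ is a unit of $Q\otimes_P P^h$.

The coefficients of the characteristic polynomial of $\Delta$ over $P\otimes_V C$ are therefore integral at the prime $\mathfrak mP$. By (4), they lie in $P_\theta$ for every $\theta\in\mathbf A^n_\kappa$. Thus $\Delta\in Q\otimes_P P_\theta$. By faithful flatness, $\Delta$ lies in the local ring of $R^{(r)}$ at every point of $Z(R)$.

*Step 3: $\Delta$ has no zero on $\rho^{-1}(\Lambda)$.* By (5), $cF_0^{-1}\in M_n(\mathfrak m)$. So there are $U,U'\in GL_n(V)$ with $UF_0U'=\mathrm{diag}(b_i)$ and all $v(b_i)<r$. Lifting to $R_C$, we get
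$$\tilde UF\tilde U'\equiv\mathrm{diag}(\tilde b_i)\pmod{\ker(R_C\to V)}.$$
Divide the $i$-th row by $b_i$, take determinants, and use Lemma 2.5. With $u=\det\tilde U\det\tilde U'$, we find that $u\Delta$ lies in $R_C^{(r)}$ and is invertible on $Z(R_C)$.

The same then holds for a large chart $R'$ with $R\subset R'\subset R_C$. We may also assume that $E(R')\to E(R)$ has image $\Lambda$. It remains to show that the integral map
$$Z(R')\to\rho^{-1}(\Lambda)\times_\Lambda E(R')$$
is surjective. Every irreducible component of the target contains a point $(z_\sigma,0)$. By Step 1, it is the only component through that point. An irreducible component of $Z(R')$ through $z_\sigma$ maps onto $E(R')$, and hence onto this component.

*Step 4: purity.* Let $\theta\in\Lambda$. By Step 3, the norm of $\Delta$ is a unit on an affine neighbourhood $X$ of $\theta$ in $\operatorname{Spec}P$. By the Jacobian criterion, $Q_1\otimes P$ is finite étale over $X\cap D(\det F_0)$, so it equals $Q$ there. The algebra $Q$ is also finite étale over $X\cap D(h)$.

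After shrinking $X$, the fibrewise flatness criterion makes $h$ a nonzerodivisor on every fibre. By (R2), the cover extends to a finite étale cover of $X$. This extension is normal, so it is given by $Q$. Both assertions follow. ∎

Let $Y$ be the connected component of $z_1$ in $\rho^{-1}(\Lambda)$. The natural map $Z^0\to Z(R)$ lands in $Y$, so $G^r$ preserves $Y$. Let $H$ be the image of $G^r$ in $\mathrm{Gal}(L/K)$. By Lemma 2.3, the fibre of $Y$ above $0$ is $\{z_\sigma:\sigma\in H\}$. Hence $Y\to\Lambda$ is a connected $H$-torsor.

## 4. Proof of Theorem A

Keep the notation of §3, and let $\tau_\theta$ denote translation by $\theta\in\Lambda$. Choose a finite Galois extension $M_0$ of $K$, containing $L$, $c_1$ and $c_2$, such that:

- $\Lambda\subset\mathbf A^n_\kappa$ is defined over the residue field of $M_0$;
- $X_{c_1}X_{c_2}/c$ lies in $R_{M_0}^{(r)}$ and equals $1$ on $Z^0(R_{M_0})$.

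The second condition can be met by Lemma 2.5. Put $M=M_0K^{\rm ur}$. Then $I_M$ is finite and the residue field $k_M$ is infinite. By Lemma 2.4, $W\subset N(R_M)$.

**Proposition 4.1.** *For every $\theta\in\Lambda(k_M)$ there is a $\Lambda$-morphism $Z^0(R_M)\to\tau_\theta^*Y$.*

*Proof.* Lift $\theta$ to $t\in\mathcal O_M^n$, and choose $\zeta\in Y$ above $\theta$. By Proposition 3.1 and Hensel's lemma, there is a unique $V$-point $\beta$ of $\operatorname{Spec}R^{(r)}$ through $\zeta$ with $\beta(f_i)=ct_i$.

An element of $\mathrm{Gal}(C/M)$ lies in $I$ and fixes $c$ and $z_1$. It therefore acts on the connected cover $Y$ over $\Lambda$ with a fixed point, and so acts trivially. By uniqueness, it fixes $\beta$. Hence $\beta(R)\subset\mathcal O_M$.

Lift $\beta$ to an $A$-algebra map $\xi\colon R\to R_M$. Let $J_M=\ker(R_M\to V)$, and write
$$\xi(f_i)=X_{c_1}X_{c_2}X_{t_i}+e_i,\qquad e_i\in J_M.$$
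Let $\varphi\colon N(R)\to N(R_M)$ be the linear map $f_i\mapsto e_i$. Let $\iota\colon N(R)\to N(R_M)$ be induced by the inclusion $R\subset R_M$.

We claim that $\varphi=\iota$ on the kernel of $d\colon N(R)\to\Omega^1_{R/A}\otimes\kappa$. The map $\xi$ and the inclusion are both $A$-algebra maps compatible with the maps to $\kappa$. So both induce the identity on the subspace $\mathbb T$ in (3). If $dw=0$, then $[w]\in\mathbb T$, and hence $\xi_*[w]=[\iota w]$. On the other hand, $X_{c_1}X_{c_2}\in\mathfrak n^2$ gives $\xi_*[w]=[\varphi w]$. The claim follows from Lemma 2.4.

Thus $\varphi-\iota=\eta\circ d$ for a linear map $\eta\colon\Omega^1_{R/A}\otimes\kappa\to N(R_M)$. Lift $\eta(dx_j)$ to $\eta_j\in J_M\otimes_AV$, and define
$$\xi'\colon R\otimes V\to R_M\otimes V,\qquad x_j\mapsto\xi(x_j)-\eta_j.$$
By Taylor's formula, $\xi'(f_i)/c$ lies in $R_M^{(r)}$, and on $Z^0(R_M)$ it equals
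$$\theta_i+\bigl(\varphi(f_i)-\eta(df_i)\bigr)/c=\theta_i+\iota(f_i)/c.$$
By (U), $\xi'$ gives a map $Z^0(R_M)\to\rho^{-1}(\Lambda)$ that covers the natural map to $\Lambda$ followed by $\tau_\theta$. It sends $z_1$ to $\zeta$, so it lands in $Y$. ∎

**Proposition 4.2.** *The torsor $Y$ satisfies the hypothesis of (R3).*

*Proof.* Each $\tau_\theta^*Y$, for $\theta\in\Lambda(k_M)$, corresponds to an open normal subgroup $\Pi_\theta$ of $\pi_1(\Lambda)$. Given finitely many $\theta$, Proposition 4.1 maps $Z^0(R_M)$ to a connected component of the fibre product of these covers. By Lemma 2.3, this component has degree at most $|I_M|$.

Hence $\bigcap_\theta\Pi_\theta$ has finite index, and only finitely many subgroups $\Pi_\theta$ occur. So the $\theta$ with $\tau_\theta^*Y\cong Y$ form a subgroup of finite index in $\Lambda(k_M)$. This subgroup is Zariski dense, because $k_M$ is infinite and $\Lambda$ is connected.

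Consider the map $Y\times Y\to\Lambda$ given by $(y,y')\mapsto\rho(y')-\rho(y)$. Its geometric fibre at $\theta$ is $Y\times_\Lambda\tau_\theta^*Y$. This has $|H|$ connected components exactly when $\tau_\theta^*Y\cong Y$. The condition is constructible [EGA IV, §9.7], so it holds at the generic point. ∎

The group $\mathrm{Gr}^rG$ is the inverse limit of the groups $H$ as $L$ varies. By (R3), it is abelian and killed by $p$.

To construct (1), let $\mathcal Y$ be the group of pairs
$$(y,l)\in\mathcal O(Z^0)\times N\quad\text{with}\quad y^p-y=l/c,\quad y(z_1)=0.$$

**Proposition 4.3.**

1. *The map $(y,l)\mapsto l$ is injective and takes values in $\mathbb T$.*
2. *The map $(y,l)\mapsto(\sigma\mapsto y(z_\sigma))$ is an isomorphism $\mathcal Y\to\mathrm{Hom}_{\rm cont}(\mathrm{Gr}^rG,\mathbf F_p)$.*

*Proof.* (1) Injectivity holds because $Z^0$ is connected. Send each variable $X$ of $R_C$ to $\alpha(X)+c\,\epsilon_X$, where the $\epsilon_X$ are new variables. By (U), this gives a map $\operatorname{Spec}\kappa[\epsilon]\to Z^0$, along which $l/c$ pulls back to the linear form $dl$. A nonzero linear form is not of the shape $y^p-y$ in a polynomial ring. So $dl=0$, and $l\in\mathbb T$ by Lemma 2.4.

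(2) An element $\sigma\in G^r$ acts on $Z^0$ and fixes $l/c$. So $y\circ\sigma-y$ is a constant in $\mathbf F_p$, and $\sigma\mapsto y(z_\sigma)$ is a homomorphism. It is continuous because $y$ comes from a chart. It kills $G^{r+}$ because $y$ is locally constant on $Z^0\cap\rho^{-1}(0)$.

If $l\ne0$, the Artin–Schreier cover of $\operatorname{Spec}\kappa[l]$ is connected. Lemma 2.3 then gives $\sigma\in G^r$ with $y(z_\sigma)=1$. Together with (1), this proves injectivity.

Every continuous character $\chi$ factors through some $H$. By (R3), there are $l\in W$ and a function $y$ on $Y$ with $y^p-y=l/c$ and $y(z_\sigma)=\chi(\sigma)$. Pulling back to $Z^0$ proves surjectivity. ∎

If $(y,l)$ corresponds to $\chi$, define $\mathrm{char}(\chi)$ to be the map $c\mapsto l$. This does not depend on $c$, and it gives an injection (1). The injection is $G$-equivariant by transport of structure. Wild inertia acts trivially on its target, and hence on $\mathrm{Gr}^rG$.

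If $\Gamma=\mathbf Z$, take $\alpha(R)=\mathcal O_L$. Then $Y$ is the torsor $Q^{(r)\circ}_{\bar F}$ of [S, §4.1]. So our map is Saito's, up to the sign convention for the torsor action. Theorem A is proved. ∎

## 5. Proof of Theorem B

Assume (∗∗), and put $\delta=r-\gamma$ and $\wp(y)=y^p-y$. By Proposition 4.3, we must show that
$$l/c\in\wp\,\mathcal O(Z^0)\qquad\text{for every }l\in\mathbb T.\tag{6}$$

Let $S$ be the localization of $R_C^{(r)}$ at the elements that are invertible on $Z^0$. It is a normal domain, $S/\mathfrak mS=\mathcal O(Z^0)$, and $1+\mathfrak mS\subset S^\times$. The map $\alpha$ extends to $S\to V$.

For $a\in V$ of valuation $s$, put $S_s=aS$ and $S_{s+}=a\mathfrak mS$. Thus $J=\ker(R_C\to V)\subset S_r$. Write $a\sim b$ if $a/b\in1+\mathfrak m$. For $\nu\in\mathfrak m$, put
$$\Phi_\nu(T)=(1+T)^p-1-\nu T.$$

**Lemma 5.1.** *Suppose $w=v(p-\nu)\le v(p)$, where $w=\infty$ is allowed. Let $\varepsilon\in S$ satisfy $\alpha(\varepsilon)=0$ and $\Phi_\nu(\varepsilon)\in S_s$ with $s>0$. Then*
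$$\varepsilon\in S_{\max(s/p,\ s-w)}\qquad\text{and}\qquad\Phi_\nu(\varepsilon)\equiv\varepsilon^p+(p-\nu)\varepsilon\bmod S_{s+}.$$

*Proof.* Take $\mu$ of valuation $\min(s/p,\,w/(p-1))$. The polynomial $\mu^{-p}\Phi_\nu(\mu T)$ is monic over $V$, and it is congruent to $T^p+(p-\nu)\mu^{1-p}T$ modulo $\mathfrak m$. By normality, $y=\varepsilon/\mu\in S$. If $v(\mu)=s/p$, both claims follow.

Otherwise, the reduction $\bar y$ is a root of a separable polynomial over $\kappa$ and vanishes at $z_1$. Since $Z^0$ is connected, $\bar y=0$. Hence $\Phi_\nu(\varepsilon)\in(p-\nu)\varepsilon(1+\mathfrak mS)$, and so $\varepsilon\in S_{s-w}$. The congruence holds because $p(s-w)>s$. ∎

We use the following computation twice. Let $b,\lambda\in V\setminus\{0\}$ with $v(b)\le\gamma$ and $v(\lambda)>(1-1/p)v(b)$. Suppose they have lifts $\tilde b=b(1+\varepsilon_b)$ and $\tilde\lambda=\lambda(1+\varepsilon_\lambda)$ in $R_C$, with $\varepsilon_b,\varepsilon_\lambda\in S$. Let $b'\in V$ be a root of $T^p-\lambda T-b$, and put $\nu=\lambda b'^{\,1-p}$. Then
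$$b=b'^p(1-\nu),\qquad v(\nu)=v(\lambda)-(1-1/p)v(b)>0.$$
By Lemma 2.5, $X_{b'}=b'(1+\varepsilon')$ with $\varepsilon'\in S$ and $\alpha(\varepsilon')=0$. Dividing $X_{b'}^p-\tilde\lambda X_{b'}-\tilde b\in J$ by $b'^p$ gives
$$\Phi_\nu(\varepsilon')\equiv(1-\nu)\varepsilon_b+\nu(1+\varepsilon')\varepsilon_\lambda\pmod{S_\delta}.\tag{7}$$

Call $b\in V\setminus\{0\}$ *$s$-rigid* if it has a lift $\tilde b\in R_C$ with $\tilde b/b\in1+S_s$. The next lemma provides coefficients with arbitrary value and arbitrary, possibly inseparable, residue.

**Lemma 5.2.** *For every $\lambda_0\in V$ with $v(\lambda_0)\le r$, there is a $\delta/2$-rigid $\lambda\sim\lambda_0$.*

*Proof.* Products of $s$-rigid elements are $s$-rigid, and nonzero elements of $A$ are $\delta$-rigid. We need three more facts.

(i) *Every nonzero element of $k^{\rm sep}$ lifts to a $\delta$-rigid unit.* Lift it to a root $u$ of a monic $h\in A[T]$ with $h'(u)$ a unit. Then $h(X_u)\in J$ is $X_u-u$ times a unit of $S$.

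For (ii) and (iii), let $b$ be $s$-rigid, with $0<s\le\delta$ and $v(b)\le\gamma$.

(ii) *If $p\nmid m$ and $b'^m=b$, then $b'$ is $s$-rigid.* Write $X_{b'}=b'(1+\varepsilon')$. Then $\varepsilon'\in\mathfrak mS$ by Lemma 2.5. So $(1+\varepsilon')^m-1$, which lies in $S_s$, is $\varepsilon'$ times a unit.

(iii) *If $p\nmid m$ and $\gamma/m<\min(s,v(p))$, there is an $(s-\gamma/m)$-rigid $b'$ with $b'^p\sim b$.* By (ii), there are $\delta$-rigid elements of valuation $i\gamma/m$ for all $i\ge0$. Choose one of them as $\lambda$ in (7), so that $0<v(\nu)\le\gamma/m$. Then $\Phi_\nu(\varepsilon')\in S_s$, and Lemma 5.1 gives $\varepsilon'\in S_{s-\gamma/m}$.

Now, for some $n\ge1$ we have $\lambda_0^n\sim au$, with $a\in A$ and $u$ as in (i). By (∗), $a$ is a product of elements of $A$ of valuation at most $\gamma$. Apply (ii) and (iii) repeatedly to these factors and to $u$, to obtain $n$-th roots up to $\sim$.

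There are finitely many steps, and $\gamma\le n_0\delta$. So for large $m$ the total loss of rigidity is at most $\delta/2$. We obtain a $\delta/2$-rigid $\lambda_1$ with $\lambda_1^n\sim\lambda_0^n$. The residue of $\lambda_0/\lambda_1$ is a root of unity, and we correct it using (i). ∎

*Proof of (6).* If $\mathfrak m_A$ is not principal, then $\mathfrak m_A=\mathfrak m_A^2$. If it is principal, a generator has valuation at most $\gamma$. So by (R4), the classes $\tilde du$ with $u\in A$ and $v(u)\le\gamma$ span $\mathbb T$. Fix such a $u$. It suffices to show that all $\kappa$-multiples of $\tilde du/c$ lie in $\wp\,\mathcal O(Z^0)$.

*Step 1: reduction to a small valuation.* Put
$$s_0=r-v(u),\qquad s_{i+1}=\max(s_i/p,\ s_i-v(p)).$$
Since $r\le n_0v(p)$, the second alternative occurs at most $n_0$ times. By (∗∗), we can therefore fix $e\ge1$ with $s:=s_e<\min(\delta/2,v(p))$.

Put $q=p^e$. Take $0\ne a\in\mathfrak m_A^2$ with $v(a)>r$, and let $b\in V$ be a root of $T^q-aT-u$. The element
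$$f=X_b^q-aX_b-u\in J$$
has class $-\tilde du$ in $N$, because $a\in\mathfrak n^2$. Write $X_b=b(1+\varepsilon)$, with $\varepsilon\in S$, and put $\varepsilon_i=(1+\varepsilon)^{q/p^i}-1$. Then $f=b^q\varepsilon_0-ab\varepsilon$, so $\varepsilon_0\in S_{s_0}$. Since $\Phi_0(\varepsilon_{i+1})=\varepsilon_i$, Lemma 5.1 gives $\varepsilon_i\in S_{s_i}$ for $0\le i\le e$.

Let $h_i\in\mathcal O(Z^0)$ be the reduction of $\varepsilon_i$ divided by a constant of valuation $s_i$. Then $\tilde du/c$ is a scalar multiple of $h_0$. By Lemma 5.1, $h_i$ is an additive polynomial in $h_{i+1}$ with coefficients in $\kappa$. For $a_i\in\kappa$ we have
$$\sum_i a_ih_e^{p^i}\equiv\Bigl(\sum_i a_i^{1/p^i}\Bigr)h_e\pmod{\wp\,\mathcal O(Z^0)}.$$
As $\varepsilon_e=\varepsilon$, it remains to show that the reduction of $\varepsilon/\mu$ lies in $\wp\,\mathcal O(Z^0)$ for every $\mu\in V$ of valuation $s$.

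*Step 2: an Artin–Schreier root.* Choose $\mu_1,b_1\in V$ with $\mu_1^p\sim\mu$ and $b_1^p\sim b$. By Lemma 5.2, choose a $\delta/2$-rigid $\lambda\sim(\mu_1b_1)^{p-1}$. Apply (7) with this $\lambda$ and with $\tilde b=X_b$.

Then $b'\sim b_1$, so $\nu\sim\mu_1^{p-1}$ and $v(\nu)=(1-1/p)s<v(p)$. Since $s<\delta/2$, equation (7) gives
$$\Phi_\nu(\varepsilon')\equiv\varepsilon\pmod{S_{s+}}.$$
By Lemma 5.1, $y=\varepsilon'/\mu_1$ lies in $S$ and satisfies
$$y^p-y\equiv\varepsilon/\mu\pmod{\mathfrak mS}.$$
This proves (6), and hence Theorem B. ∎

## 6. Proof of Theorem C

Let $\Gamma=\mathbf Z$. We use (R4), the classical integrality of Swan conductors for perfect residue fields, and the following facts.

- [AS1, Proposition 3.15] We have $G^{t+1}\subset G^t_{\log}\subset G^t$. A tame extension of ramification index $n$ multiplies logarithmic slopes by $n$.
- [S, Theorem 4.3.1] The total dimension, which is the sum of the non-logarithmic slopes with multiplicity, is an integer.
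- [S, §§4.1, 4.3] An extension $K'/K$ of henselian discrete valuation fields, of ramification index $e$, maps $G_{K'}^{es}$ into $G^s$ and $G_{K'}^{es+}$ into $G^{s+}$, compatibly with char.
- [S, §1.1] There is such an extension $K^\natural/K$ with $e=1$ and perfect residue field.

The third fact has the following consequence.

**(P)** Suppose a representation has the single slope $s>1$, and the characteristic forms of all characters of $\mathrm{Gr}^s$ occurring in it remain nonzero over $K'$. Then its restriction to $K'$ has the single slope $es$.

We may assume that $K$ is strictly henselian, and that the representation $\mathcal V$ is irreducible and wildly ramified over an algebraically closed field. It then has a single logarithmic slope $t>0$, and $\mathrm{Sw}\,\mathcal V=t\dim\mathcal V$.

Let $\pi$ be a uniformizer. For $p\nmid n$, put $K_n=K(\pi^{1/n})$. The ramification groups of $K_n$ are normal in $G$. By Clifford's theorem, $\mathcal V|_{K_n}$ has a single non-logarithmic slope $s_n>1$, and the characters of $\mathrm{Gr}^{s_n}G_{K_n}$ occurring in it are $G$-conjugate. Moreover,
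$$nt\le s_n\le nt+1.\tag{8}$$
By conjugacy, the images of their characteristic forms in $\Omega^1_k\otimes\kappa$ are either all nonzero or all zero.

*Case 1: all are nonzero.* The fields $K_{nm}$, for $p\nmid m$, have the same residue field $k$. So (P) gives $s_{nm}=ms_n$. Applying (8) to $nm$ and letting $m\to\infty$ gives $s_n=nt$. Hence $n\,\mathrm{Sw}\,\mathcal V$ is the total dimension of $\mathcal V|_{K_n}$, which is an integer.

*Case 2: all are zero.* By (R4), the forms lie in the line spanned by the uniformizer of $K_n$. They remain nonzero over $K^\natural(\pi^{1/n})$, which has the same uniformizer. By (P) and the classical theory,
$$s_n\dim\mathcal V=\dim\mathcal V+n\,\mathrm{Sw}(\mathcal V|_{K^\natural}).$$

If Case 2 occurs for infinitely many $n$, divide by $n$ and use (8). This gives $\mathrm{Sw}\,\mathcal V=\mathrm{Sw}(\mathcal V|_{K^\natural})\in\mathbf Z$. Otherwise Case 1 occurs for two coprime values of $n$, and again $\mathrm{Sw}\,\mathcal V\in\mathbf Z$. ∎
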